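\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonperturbative Josephson relation at finite frequency for $U(M)$ invariant bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Josephson relation for the spin charges of $U(M)$ invariant bosons is proved in the thermodynamic limit and extended to finite frequency. The proof applies to a homogeneous condensed ground state with a bounded, finite-range repulsion of any strength. No expansion of self-energies and no information on the excitation spectrum is used. We show that the transverse Green's function obeys $q^2G_\perp(\bq,q^2z)\to n_0/(nz-\rho_\perp/2)$, where $\rho_\perp$ is the helicity modulus defined by twisting a finite box. The residue of the quadratic pole is therefore exactly the condensate fraction. In three dimensions the relation is also proved at zero frequency, in the mean over small momenta. An infrared upper bound on the transverse spin susceptibility is obtained with no assumption on the phase.
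\end{abstract}

\maketitle

\section{Introduction}

In a Bose liquid the superfluid density $\rho_s$ measures the response to a twist, while the condensate density $n_0$ measures the occupation of one orbital. They are tied together by the Josephson relation \cite{Josephson,HM}. With $\hbar=m=1$ it reads
\begin{equation}
\rho_s=-\lim_{q\to0}\frac{n_0}{q^2G(\bq,0)},
\end{equation}
where $G$ is the single-particle Green's function. At zero temperature Gavoret and Nozi\`eres found the corresponding finite-frequency form to all orders of perturbation theory \cite{GN}. The relation has since been derived diagrammatically \cite{HB} and adapted to disordered superfluids \cite{Muller}.

Zhang generalized the Josephson relation to the conserved charges of multi-component bosons \cite{Zhang}. His formula has been carried over to fermions \cite{ZhangF} and applied to spin-orbit coupled gases \cite{Chen}. For $U(2)$ invariant interactions he also obtained a quadratic mode at arbitrary coupling. That derivation relies on the diagrammatic series and assumes a Taylor expansion of the self-energies at zero momentum and frequency. Such an expansion is delicate, because the self-energies of a condensate are not analytic there \cite{NN}. Exact results on this mode include the Hugenholtz-Pines identities \cite{Watabe} and variational upper bounds on its energy \cite{YangLi,KS}. Its mass has been calculated for dilute gases \cite{Phuc,Utesov} and in one dimension \cite{Fuchs}. The mass is commonly identified with an inverse stiffness, and the residue of an impurity pole with the long-distance limit of its density matrix \cite{Boronat}. These identifications presuppose that one quasiparticle pole dominates at long wavelength.

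It remains to ask whether the Hamiltonian itself forces this behavior. The helicity modulus \cite{FBJ} is defined with an infinitesimal twist in a finite box, whereas the Green's function is taken in infinite volume before $q\to0$. In a gapless system these limits need not commute. Moreover, a very small spectral weight at frequencies far below $q^2$ could change $G(\bq,0)$ at leading order.

In this work we answer the question for the spin charges of $U(M)$ invariant bosons at zero temperature. We assume only that the ground state is condensed and macroscopically homogeneous, in the sense stated in Sec.~III. We then prove the Josephson relation, with the helicity modulus as superfluid density, and extend it to frequencies of order $q^2$. To our knowledge no nonperturbative proof has been given before. We use the description of a polaron mass as an imaginary-time diffusion constant \cite{Spohn} and the martingale method for tagged particles \cite{KV}. For classical particles, positivity and finite-volume convergence of self-diffusion constants were studied in Refs.~\cite{Osada,LOV}. There the equilibrium measure is explicit. Here it is unknown, and we work instead with an inequality obtained by exchanging world lines.

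Section II recalls the model and the static relation. Section III states and derives the results. Examples and limitations are discussed in Sec.~IV, and Sec.~V is a summary. The supporting estimates are proved in four appendices.

\section{Review of Josephson relation in $U(M)$ invariant bosons}

We consider $M\ge2$ components in a periodic cube of volume $V=L^d$, with $d=2$ or $3$:
\begin{equation}
H=\sum_\sigma\int\psi_\sigma^\dag\Big(-\frac{\nabla^2}{2}-\mu\Big)\psi_\sigma
+\frac12\sum_{\sigma\sigma'}\iint v(\bx-\by)\,\psi_\sigma^\dag(\bx)\psi_{\sigma'}^\dag(\by)\psi_{\sigma'}(\by)\psi_\sigma(\bx).
\end{equation}
The potential $v\ge0$ is radial, bounded and of finite range, and exceeds a positive constant near the origin. Its strength and the chemical potential $\mu>0$ are arbitrary. Let $E_0$ be the lowest eigenvalue of $H$ over all particle numbers, and put $K=H-E_0\ge0$. The minimum is attained by a polarized state \cite{EL,YangLi}
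\begin{equation}
|0\rangle=\Psi(X)\,\zeta^{\otimes N},\qquad X=(\br_1,\dots,\br_N),\qquad n=N/V .
\end{equation}
For given $N$ the function $\Psi>0$ is unique. It is therefore invariant under permutations, translations and the symmetries of the cube.

Let $\psi_\parallel$ be the field along the unit spinor $\zeta$, and $\psi_\perp$ the field along any orthogonal one. Since $\psi_\perp|0\rangle=0$, the transverse Green's function has no hole part and no anomalous part:
\begin{equation}
G_\perp(\bq,\omega)=\langle0|\psi_{\perp\bq}(\omega-K)^{-1}\psi^\dag_{\perp\bq}|0\rangle .
\end{equation}

A twist generated by a Hermitian matrix $T^\alpha$ replaces $p_{ix}$ by $p_{ix}+k_\alpha T_i^\alpha$. With $J^\alpha=\sum_ip_{ix}T_i^\alpha$, the second-order energy defines the helicity tensor
\begin{equation}
\rho_s^{\alpha\beta}=\frac1V\,{\rm Re}\,\langle0|\sum_iT^\alpha_iT^\beta_i-2J^\alpha K^{-1}J^\beta|0\rangle .
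\end{equation}
We split $T^\alpha\zeta$ into $\bar T^\alpha\zeta$, where $\bar T^\alpha=\zeta^\dag T^\alpha\zeta$, and an orthogonal part. Since $\sum_ip_{ix}\Psi=0$, only the latter contributes to $J^\alpha|0\rangle$. Hence
\begin{align}
\rho_s^{\alpha\beta}&=n\bar T^\alpha\bar T^\beta+\rho_\perp\big({\rm Re}\,\zeta^\dag T^\alpha T^\beta\zeta-\bar T^\alpha\bar T^\beta\big),\label{tensor}\\
\rho_\perp&=nD,\qquad D=1-2\langle p_{1x}\Psi|K^{-1}|p_{1x}\Psi\rangle .\label{D}
\end{align}
The whole tensor thus contains one nontrivial number. As we check in Sec.~IV, the relation of Ref.~\cite{Zhang} for the transverse charges amounts to
\begin{equation}
\rho_\perp=-\lim_{q\to0}\frac{2n_0}{q^2G_\perp(\bq,0)} .\label{old}
\end{equation}
There the left side is defined as the ratio of an induced current to a phase gradient. It is not compared with Eq.~(\ref{D}).

\section{Josephson relation at finite frequency}

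In imaginary time the ground state is described by the stationary reversible process
\begin{equation}
d\br_i=\nabla_i\ln\Psi\,dt+d\mathbf W_i ,\label{sde}
\end{equation}
where the $\mathbf W_i$ are independent Brownian motions and the configuration $X_t$ has distribution $\Psi^2$. These are the usual world lines. We write $\bY_i(t)=\br_i(t)-\br_i(0)$ for the unwrapped displacement. Averages are denoted by $\av{\cdot}$, averages at fixed $X_0$ by $E_X$, and $\|F\|_p=\av{|F|^p}^{1/p}$, with $\|F\|=\|F\|_2$. The positive constants $c,C$ depend only on $v,\mu,d$ and on their subscripts, and $L$ is always large.

Let $B$ be a ball of radius $R$ containing $N_B$ particles, and put $a=V^{-1}\int\psi_\parallel$ and $a_B=|B|^{-1}\int_B\psi_\parallel$. We make two assumptions, in which $L\to\infty$ first and $R\to\infty$ afterwards.

(i) \emph{Condensation.} For some $n_0>0$, the norm of $(a^\dag a-n_0)|0\rangle$ tends to zero and $\langle0|a_B^\dag a_B|0\rangle\to n_0$.

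(ii) \emph{Homogeneity.} The variances of $N_B/|B|$ and of $|B|^{-1}\sum_{\br_i(0)\in B}\bY_i(t)\otimes\bY_i(t)$ tend to zero, for each fixed $t$.

The first is the number-conserving form of $\av{\psi_\parallel}=\sqrt{n_0}$. The second is a law of large numbers, which excludes a mixture of different phases. No rate of convergence is required.

We follow any sequence of boxes along which $n$, $D$ and $G_\perp$ converge; such sequences exist by Appendix A. The same letters denote the limits. Our first result is that $0<\rho_\perp\le n$ and
\begin{equation}
\boxed{\ \lim_{q\to0}q^2G_\perp(\bq,q^2z)=\frac{n_0}{nz-\rho_\perp/2}\ }\qquad\text{for all } z\in\mathbb C\setminus[0,\infty).\label{main}
\end{equation}
The second concerns the static function $G_\perp(\bq,0)=\lim_{\eta\downarrow0}G_\perp(\bq,-\eta)$. For $d=3$,
\begin{equation}
\boxed{\ \lim_{\epsilon\to0}\frac1{\epsilon^3}\int_{q<\epsilon}d^3q\,\Big|q^2G_\perp(\bq,0)+\frac{2n_0}{\rho_\perp}\Big|=0 .\ }\label{static}
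\end{equation}
We now derive Eq.~(\ref{main}). Equation (\ref{static}) is deduced in Appendix D.

\subsection{Representation by one tagged world line}

In a state with one transverse spin, let $f_i(X)\Psi(X)$ be the amplitude for particle $i$ to carry it. By Bose symmetry $f_i$ depends only on $\br_i$ and on the unordered set of the other positions. We drop the index when $i=1$. On such amplitudes $K$ acts as $A=\Psi^{-1}K\Psi$, with
\begin{equation}
\av{f^*Af}=\cE(f)\equiv\tfrac12\av{|\nabla f|^2},\qquad P_tf\equiv e^{-tA}f=E_Xf(X_t).
\end{equation}
Here $\nabla$ acts on all $dN$ coordinates. A state of momentum $\bq$ has amplitude $e^{i\bq\cdot\br_1}f$ with $f$ translation invariant. On $f$ the Hamiltonian is $A_\bq=e^{-i\bq\cdot\br_1}Ae^{i\bq\cdot\br_1}$. This operator is defined for all real $\bq$, and
\begin{equation}
e^{-tA_\bq}f=E_X\big[e^{i\bq\cdot\bY(t)}f(X_t)\big].\label{FK}
\end{equation}
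For real $h$ one has ${\rm Re}\av{f^*e^hAe^{-h}f}=\cE(f)-\frac12\av{|\nabla h|^2|f|^2}$. This gives the standard bounds \cite{Davies}
\begin{equation}
\|e^hP_te^{-h}\|\le e^{t\sup|\nabla h|^2/2},\qquad \av{e^{\mathbf b\cdot\bY(t)}}\le e^{b^2t/2}.\label{gauss}
\end{equation}

Now define
\begin{equation}
\gamma(X)=\frac1V\int d\by\,\frac{\Psi(\by,\br_2,\dots,\br_N)}{\Psi(\br_1,\br_2,\dots,\br_N)} .
\end{equation}
The function $\gamma\Psi$ is the projection of $\Psi$ onto zero momentum of particle 1. Therefore $\av\gamma=\|\gamma\|^2\to n_0/n$. The state $\sqrt V\psi^\dag_{\perp\bq}a|0\rangle$ has amplitude $e^{i\bq\cdot\br_1}\gamma$. Appendix A shows that $a$ acts as a number here, so that
\begin{equation}
G_\perp(\bq,\omega)=\lim_{L\to\infty}\frac{\av{\gamma(\omega-A_\bq)^{-1}\gamma}}{\|\gamma\|^2}\equiv\int_0^\infty\frac{d\cA_\bq(\lambda)}{\omega-\lambda}.\label{rep}
\end{equation}
The spectral measure $\cA_\bq$ has total weight at most one.

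\subsection{Relaxation of local fluctuations}

For a translation invariant quantity $h_i$ attached to the particles, put
\begin{equation}
\Pi_R(h)^2=\frac1{n|B|}\Big\langle\frac1{N_B}\Big|\sum_{\br_i\in B}h_i\Big|^2\Big\rangle ,
\end{equation}
where an empty ball contributes zero. Appendix B proves, for translation invariant amplitudes $h$ and $f$,
\begin{equation}
|\av{h^*f}|\le C_R\|h\|\,\cE(f)^{1/2}+\Pi_R(h)\|f\| .\label{mix}
\end{equation}
We claim that the assumptions imply
\begin{equation}
\lim_{R\to\infty}\limsup_{L\to\infty}\Pi_R(h)=0\qquad\text{for } h=\gamma-\av\gamma\ \text{ and }\ h=\bY\otimes\bY-\av{\bY\otimes\bY}.\label{selfav}
\end{equation}

First, $|B|^{-1}\sum_Bh_i\to0$ in mean square. For the displacements this is (ii). For $\gamma$ we use $\sum_B\gamma_i|0\rangle=|B|\,a_B^\dag a|0\rangle$. The commutation relations, $a^\dag a\le n$ and translation invariance give
\[
\big\|(a_B-a)^\dag a|0\rangle\big\|^2\le n\langle0|a_B^\dag a_B-a^\dag a|0\rangle+n/|B| ,
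\]
so the statement follows from (i) and (ii). This controls the part of $\Pi_R^2$ with $N_B\ge n|B|/2$.

The opposite event has probability $p\to0$. It contributes at most $(n|B|)^{-1}\av{1_{N_B<n|B|/2}\sum_B|h_i|^2}$. For the displacements this is at most $\sqrt p\,\|h\|_4^2$. For $\gamma$ it is at most $Cp$. Indeed, $\gamma^2\Psi^2\le V^{-1}\int d\by\,\Psi(\by,\br_2,\dots)^2$, and moving a particle from inside $B$ to $\by$ cannot increase $N_B$. This proves Eq.~(\ref{selfav}).

\subsection{Diffusion of the world line}

Let $\chi=A^{-1}\partial_{1x}\ln\Psi$, and let $x_1$ and $Y$ be the $x$ components of $\br_1$ and $\bY$. Then $A(x_1+\chi)=0$, and integration by parts gives
\begin{equation}
D=2\cE(x_1+\chi)=1-2\cE(\chi),\qquad m_t\equiv E_XY(t)=(1-P_t)\chi .\label{corr}
\end{equation}
Write $\delta\chi=\chi(X_t)-\chi(X_0)$. The martingale $Y+\delta\chi$ has variance $Dt$. It is orthogonal to $\chi(X_0)$ and, being odd under time reversal, also to $\chi(X_t)$.

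Let $\nu_L$ be $2\lambda$ times the spectral measure of $\chi$ with respect to $A$. Its total weight is $1-D$. With $u(s)=(1-e^{-s})/s$ we get
\begin{equation}
\frac{\av{Y(t)^2}}t-D=\frac{\av{(\delta\chi)^2}}t=\frac{2\av{m_t\chi}}t=\int u(\lambda t)\,d\nu_L .\label{msd}
\end{equation}
Along a subsequence $\nu_L$ converges weakly on $[0,\infty]$ to a measure $\nu$. The diffusion constant in infinite volume is then $D_*=D+\nu(\{0\})$. Summing a geometric series gives
\begin{equation}
\limsup_{L\to\infty}\frac1{kt}\Big\|\sum_{j<k}m_t(X_{jt})\Big\|^2\le\int u(\lambda t)(1-e^{-\lambda kt})\,d\nu\le\varepsilon(t)\equiv\int_{\lambda>0}u(\lambda t)\,d\nu .\label{drift}
\end{equation}
This holds for every $k\ge1$, and $\varepsilon(t)\to0$ as $t\to\infty$.

Let $\mathbf m_t=E_X\bY(t)$ and $\sigma_t=E_X[\bY(t)\otimes\bY(t)]/t$. We decompose
\begin{equation}
\bY(kt)=\sum_{j<k}\boldsymbol\xi_j+\sum_{j<k}\mathbf m_t(X_{jt}).\label{blocks}
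\end{equation}
The $\boldsymbol\xi_j$ are martingale differences, with conditional covariance $t\sigma_t-\mathbf m_t\otimes\mathbf m_t$ evaluated at $X_{jt}$. By Eq.~(\ref{drift}),
\[
\limsup_{L\to\infty}\Big\|\sigma_{kt}-\frac1k\sum_{j<k}P_{jt}\sigma_t\Big\|_1\le C\sqrt{\varepsilon(t)} .
\]
Take for $h$ an entry of $\sigma_t-\av{\sigma_t}$. It obeys Eq.~(\ref{selfav}) by Jensen's inequality. Equation (\ref{mix}) with $f=P_{2s}h$ gives
\[
\|P_sh\|^2\le C_R\|h\|^2s^{-1/2}+\Pi_R(h)\|h\| .
\]
The average over $j$ therefore tends to the constant $\av{\sigma_t}$ as $k\to\infty$. By cubic symmetry $\av{\sigma_t}$ is a multiple of the unit matrix $I$. Hence there is a sequence of times $t\to\infty$ along which
\begin{equation}
\limsup_{L\to\infty}\|\sigma_t-D_*I\|_1\to0 .\label{sigma}
\end{equation}
Appendix C deduces from this that $\nu(\{0\})=0$. So $D_*=D$, and the infinite-volume and zero-twist limits commute.

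Next fix $\tau>0$ and a time $t$ of this sequence, and let $k=\lfloor\tau/(q^2t)\rfloor$. Expanding the exponential, we have
\[
E_Xe^{i\bq\cdot\boldsymbol\xi_0}=1-\tfrac12Dtq^2+r(X),\qquad
\|r\|_1\le Cq^2\big(t\|\sigma_t-DI\|_1+\|m_t\|^2\big)+Cq^3t^{3/2}.
\]
We average the factors $e^{i\bq\cdot\boldsymbol\xi_j}$ one at a time, starting from the last. They have modulus one, so the total error in $\|\cdot\|_1$ is at most $k\|r\|_1$. The second sum in Eq.~(\ref{blocks}) adds an error $C\sqrt{\tau\varepsilon(t)}$, and the final incomplete time interval adds $Cq\sqrt t$. We let $L\to\infty$, then $q\to0$, then $t\to\infty$. The functions involved are bounded, so Eq.~(\ref{FK}) yields
\begin{equation}
\lim_{q\to0}\limsup_{L\to\infty}\big\|e^{-\tau A_\bq/q^2}1-e^{-D\tau/2}\big\|=0 .\label{clt}
\end{equation}

\subsection{The pole and its residue}

Finally take $h=\gamma-\av\gamma$ and $f=e^{-2\tau A_\bq/q^2}h$. The spectral theorem gives $\av{f^*A_\bq f}\le q^2\|h\|^2/\tau$. Since $\cE(f)^{1/2}\le\av{f^*A_\bq f}^{1/2}+q\|f\|$, we have $\cE(f)\le C_\tau q^2$. Equations (\ref{mix}) and (\ref{selfav}) now show that
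\[
\|e^{-\tau A_\bq/q^2}h\|^2=\av{hf}\to0
\]
as $L\to\infty$ and then $q\to0$. Only the constant part of $\gamma$ survives. With Eqs.~(\ref{rep}) and (\ref{clt}), and $\av\gamma^2/\|\gamma\|^2\to n_0/n$, we obtain
\begin{equation}
\lim_{q\to0}\int e^{-\tau\lambda/q^2}d\cA_\bq(\lambda)=\frac{n_0}n\,e^{-D\tau/2}\qquad(\tau>0).\label{laplace}
\end{equation}
Linear combinations of the functions $e^{-\tau s}$ approximate $1/(z-s)$ uniformly on $s\ge0$. This proves Eq.~(\ref{main}). The bound $\rho_\perp>0$ is proved in Appendix B.

\section{Discussions}

Equation (\ref{laplace}) says that on the scale $\omega\sim q^2$ the spectral function is a single line, of width $o(q^2)$. Its weight and mass are
\begin{equation}
Z=\frac{n_0}n,\qquad \frac1{m^*}=\frac{\rho_\perp}n .\label{Zm}
\end{equation}
The static relation (\ref{old}) would fix only the product $Zm^*$.

\subsection{Two-component bosons}

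Take $M=2$, $\zeta=(1,1)^t/\sqrt2$ and $T^{0,1,2,3}=I,\sigma_x,\sigma_y,\sigma_z$, as in Ref.~\cite{Zhang}. Equation (\ref{tensor}) gives $\rho_s^{00}=\rho_s^{01}=\rho_s^{11}=n$ and $\rho_s^{22}=\rho_s^{33}=\rho_\perp$. In the original basis $G_\perp=G_{11}-G_{12}$.

The formula of Ref.~\cite{Zhang} is $\rho_s^{22}=-\lim n_0/[q^2(G_{11}+F_{11})]$, where $F$ is the anomalous Green's function. It comes with the leading-order identities $F_{11}+F_{12}=-(G_{11}+G_{12})$. Since the transverse anomalous function $F_{11}-F_{12}$ vanishes, these give $G_{11}+F_{11}=G_\perp/2$. The formula thus reduces to Eq.~(\ref{old}), and so does the one for $\rho_s^{33}$. Equation (\ref{static}) establishes it for the helicity modulus, in the mean over $\bq$.

\subsection{Dilute gas and ferromagnetic spinor gas}

As a check, consider a dilute gas with coupling $g_0$, and let $\epsilon_k=k^2/2$ and $E_k^2=\epsilon_k^2+2g_0n\epsilon_k$. The transverse particle emits a phonon with squared matrix element $g_0^2n\epsilon_k/E_k$. To second order,
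\begin{equation}
1-Z=\int\frac{d^dk}{(2\pi)^d}\frac{g_0^2n\epsilon_k}{E_k(E_k+\epsilon_k)^2}
=\frac1n\int\frac{d^dk}{(2\pi)^d}\frac{(E_k-\epsilon_k)^2}{4\epsilon_kE_k}.
\end{equation}
The last expression is the Bogoliubov depletion, in agreement with Eq.~(\ref{Zm}).

The results also apply to a fully polarized spin-$F$ gas whose additional interactions act only on pairs of total spin at most $2F-2$. Such terms vanish when one atom has $m_F=F-1$ and all others have $m_F=F$. The magnon Green's function and $\rho_\perp$ are then those studied above.

\subsection{Role of the assumptions}

Part of the static result needs no assumption. Let $\chi_\perp(\bq)=\lim_{\eta\downarrow0}\lim_{L}\av{(A_\bq+\eta)^{-1}1}$ be the transverse spin susceptibility per particle, along any convergent sequence of boxes. For $d=3$ and $\epsilon\le1$,
\begin{equation}
q^2\chi_\perp(\bq)\ge2,\qquad \epsilon^{-3}\int_{q<\epsilon}d^3q\;q^2\chi_\perp(\bq)\le C .\label{ir}
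\end{equation}
The first inequality is the usual $1/q^2$ theorem and follows from $\av{A_\bq1}=q^2/2$. The second is its converse and is proved in Appendix D.

We have not derived (i) and (ii) from the Hamiltonian. A proof that the condensate fraction is positive for these potentials at low density in three dimensions has recently been announced \cite{OAI}. We do not use it. Our argument concerns the transverse channel at zero temperature. It does not prove the Josephson relation for the phonon Green's function, nor for general unequal couplings.

\section{Summary}

We have proved the Josephson relation for the spin charges of a homogeneous $U(M)$ invariant condensate at any strength of the repulsion. At long wavelength the transverse Green's function has one quadratic pole. Its residue is the condensate fraction, and its position is set by the thermodynamic limit of the helicity modulus. Together with the density, this function determines both $n_0$ and the full superfluid tensor. In three dimensions, excitations below the pole do not contribute to the static relation in the mean over small momenta.

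\appendix

\section{General estimates for the ground state}

Let $B(\bx,R)$ be the ball of center $\bx$ and radius $R$, and let $\ell(\bx)=1+\min_i|\br_i-\bx|$. We prove
\begin{align}
\int d\bx\,N_{B(\bx,1)}^2&\le C(K+V),\label{A1}\\
\lambda N_{B(\bx,R)}&\le K+C_{\lambda,R}\qquad(\lambda>0),\label{A2}\\
\av{\ell(\bx)^d|F|^2}&\le C\big[\cE(F)+\|F\|^2\big].\label{A3}
\end{align}
The first two hold for every particle number. In the third, $F$ is any symmetric function. Assumptions (i) and (ii) are not used.

Divide the box into small cubes within which $v\ge v_0>0$. A cube holding $j$ particles contributes at least $v_0j(j-1)/2-\mu j$ to $H$. Also $K\ge H$, because $E_0\le0$. This gives Eq.~(\ref{A1}).

For Eq.~(\ref{A2}), take a polarized ground state of $H'=H-\lambda N_B$. Denote its averages by $\av\cdot'$ and its density by $n'(\bx)$. For smooth $\theta\ge0$, minimality gives
\[
0\le{\rm Re}\int\theta\,\av{\psi^\dag[H',\psi]}'\le\int\Big[\tfrac14\nabla^2\theta+(\mu+\lambda)\theta\Big]n'-\Big\langle\sum_{i\ne j}\theta(\br_i)v(\br_i-\br_j)\Big\rangle' .
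\]
Choose for $\theta$ a fixed bump equal to one on the small cube with the largest mean occupation $\bar\jmath$. Then $v_0\bar\jmath(\bar\jmath-1)\le C_\lambda\bar\jmath$, so $\av{N_B}'\le C_{\lambda,R}$. The ground energy of $H'$ is at least $E_0-\lambda\av{N_B}'$, which proves Eq.~(\ref{A2}).

For Eq.~(\ref{A3}), suppose first that $F$ vanishes unless $\ell(\bx)\ge k$, with $k$ large. We can add $j\ge ck^d$ particles to $F\Psi$ inside the empty region. We put them in separate wave packets of kinetic energy at most $\mu/2$, out of range of each other and of all other particles. The norm is unchanged, and $K\ge0$ gives $\cE(F)\ge j\mu\|F\|^2/2$. For general $F$, use a partition $\sum_k\theta_k(\ell)^2=1$ with supports of bounded length. Since $|\nabla\ell|\le1$, we have $\sum_k\cE(\theta_kF)\le\cE(F)+C\|F\|^2$, and Eq.~(\ref{A3}) follows.

Now insert $F=e^{b\ell}$ in Eq.~(\ref{A3}). Also test Eq.~(\ref{A2}), for large $\lambda$, on $e^{bU}\Psi$. Here $U=\sum_i\theta(\br_i)^2$ with a bump $\theta$, so that $|\nabla U|^2\le CU$. In both cases the left side dominates when $\ell$ or $U$ is large. Thus for every $b>0$
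\begin{equation}
\av{e^{b\ell(\bx)}}\le C_b,\qquad\av{e^{bN_{B(\bx,R)}}}\le C_{b,R},\qquad\text{and hence}\quad c\le n\le C .\label{mom}
\end{equation}

We turn to Eq.~(\ref{rep}). The unitary shift $\psi_\parallel\to\psi_\parallel+\epsilon$, with $|\epsilon|\le1$, preserves $K\ge0$. By the Schwarz inequality, the terms of second and higher order in $\epsilon$ are bounded by $C|\epsilon|^2$ times the sum of the interaction energy, the particle number and $V$. With Eq.~(\ref{A1}) this gives
\[
0\le K+V\big(\epsilon[K,a^\dag]+\epsilon^*[a,K]\big)+C|\epsilon|^2(K+V).
\]
Taking $|\epsilon|=V^{-1/2}$ and varying its phase, we find
\[
\big\|(K+1)^{-1/2}[K,a](K+1)^{-1/2}\big\|\le CV^{-1/2}.
\]
Hence $\|[a,(\omega-K)^{-1}]\|\le C_\omega V^{-1/2}$ for $\omega\notin[0,\infty)$. We may therefore move $a$ through the resolvent. It commutes with $\psi_\perp$ and $\psi_\perp^\dag$, so (i) gives, uniformly in $\bq$,
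\[
\langle0|a^\dag\psi_{\perp\bq}(\omega-K)^{-1}\psi_{\perp\bq}^\dag a|0\rangle-n_0G_\perp(\bq,\omega)\to0 .
\]
This is Eq.~(\ref{rep}).

Finally, $\av{f^*A_\bq f}^{1/2}$ is Lipschitz in $\bq$ with constant $\|f\|$. The resolvents of $A_\bq$ are therefore locally equicontinuous in $(\bq,\omega)$, uniformly in $L$. By the Arzel\`a-Ascoli theorem the limit in Eq.~(\ref{rep}) exists locally uniformly along a subsequence.

\section{Exchange inequality}

This appendix does not use (i) or (ii). We extend the configuration periodically to $\mathbb R^d$. Let $f_i$ be an amplitude as in Sec.~III~A, not necessarily translation invariant. We also allow $f_i=x_i+\chi_i$, whose differences are periodic. Put $\cD=\sum_i\cE(f_i)$.

Let $\Delta_R(\bx)$ be the largest value of $|f_i-f_j|$ for particles in $B(\bx,R)$, or zero if there are none. Define
\[
g(\bx)=\Delta_{3\ell(\bx)}(\bx)/\ell(\bx).
\]
We prove, with integrals over the box,
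\begin{equation}
\mathcal I\equiv\int\av{g^2}\,d\bx\le C\cD,\qquad\int\av{N_{B(\bx,R)}\Delta_R(\bx)^2}\,d\bx\le C_R\cD .\label{ex}
\end{equation}

\emph{Interpolation.} Assign to each point the value of $f$ on the nearest particle. Average this over $B(\bx,\ell(\bx))$ with a fixed smooth kernel scaled to that ball, and call the result $\tilde f(\bx)$. Only particles in $B(\bx,3\ell)$ enter, and $\ell$ is Lipschitz. Hence
\begin{equation}
|\nabla_\bx\tilde f|\le Cg,\qquad|f_i-\tilde f(\bx)|\le2g(\bx)\quad\text{if }|\br_i-\bx|\le1 .\label{interp}
\end{equation}
Integrate $\nabla_\bx\tilde f$ from $\br_i+\by$ to $\br_j+\by$ and average over $|\by|\le1$. The segments fill a tube of volume at most $CR$, so for $R\ge1$
\begin{equation}
\Delta_R(\bx)^2\le CR\int_{B(\bx,R+1)}g^2,\qquad \mathcal J_R\equiv\int\av{\Delta_R^2}\,d\bx\le C_R\mathcal I .\label{chain}
\end{equation}

\emph{Large empty regions.} Let $\theta_i=\theta(|\br_i-\bx|/\ell)$, where $\theta$ decreases smoothly from one at $3$ to zero at $4$. The symmetric function $F=\ell^{-1-d/2}\max_{ij}\theta_i\theta_j|f_i-f_j|$ satisfies $g^2\le\ell^dF^2$ and
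\[
F^2+|\nabla F|^2\le C\ell^{-d-2}\Big(\Delta_{4\ell}^2+\sum_{|\br_i-\bx|\le4\ell}|\nabla f_i|^2\Big).
\]
We apply Eq.~(\ref{A3}) and integrate over $\bx$. In the sum, $\ell\ge\max(1,|\br_i-\bx|/4)$, so it contributes at most $C\cD$. Where $\ell\le R$, the first term contributes at most $C\mathcal J_{4R}$. Where $\ell>R$, Eq.~(\ref{chain}) bounds it by
\[
C\int d\by\,\max(R,|\bx-\by|/5)^{-d-1}g(\by)^2,
\]
which contributes at most $C\mathcal I/R$. For a large fixed $R_0$ we conclude that
\begin{equation}
\mathcal I\le C\cD+C\mathcal J_{R_0}.\label{void}
\end{equation}

\emph{Exchange of two world lines.} Now fix $R\ge1$ and $B=B(\bx,R+1)$. Let $F=\max_{ij}\theta_i\theta_j|f_i-f_j|$, where $\theta_i$ is a cutoff equal to one on $B(\bx,R)$ and supported in $B$. Then $\Delta_R\le F\le\Delta_{R+1}$. By Eq.~(\ref{chain}), $\cN=\|F\|^2+\cE(F)$ obeys
\begin{equation}
\int\cN\,d\bx\le C_R(\cD+\mathcal I).\label{Nx}
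\end{equation}
For $0<t\le1$ the spectral theorem gives
\begin{equation}
\|F\|^2\le t\,\cE(F)+\av{F(X_0)F(X_t)} .\label{short}
\end{equation}
Relative to free Brownian paths, world lines on $[0,t]$ have the weight
\[
\Psi(X_0)\Psi(X_t)\exp\Big[t(E_0+\mu N)-\int_0^t\sum_{i<j}v(\br_i-\br_j)\,ds\Big].
\]
Let $R'$ be $4(R+1)$ plus the range of $v$. Define the cost of line $i$ as
\[
w_i=|\bY_i(t)|+\int_0^t\#\{k\ne i:|\br_k(s)-\br_i(s)|\le R'\}\,ds .
\]
We claim that
\begin{equation}
\Big\langle F(X_0)\sum_{\br_i(0)\in B}e^{w_i}\,F(X_t)\Big\rangle\le C_R\cN .\label{cost}
\end{equation}
To see this, fix line $i$ and discard its repulsion from the other lines. (Domination by free paths is used in a similar way in Ref.~\cite{OAI}.) The other particles propagate with $K-\mu-N_{B(\br_i(s),R')}$. By Eq.~(\ref{A2}) their propagator has norm at most $C_R$. Let $\varrho$ be the one-body density of $F\Psi$ and $p_t$ the free heat kernel. The left side of Eq.~(\ref{cost}) is then at most
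\[
C_R\int_Bd\by\int d\by'\,p_t(\by-\by')\,e^{|\by-\by'|}\sqrt{\varrho(\by)\varrho(\by')} .
\]
By Eq.~(\ref{A2}), the integral of $\varrho$ over any unit ball is at most $C\cN$. Using $2\sqrt{\varrho\varrho'}\le\varrho+\varrho'$ we obtain Eq.~(\ref{cost}), uniformly in $t\le1$.

Call a path good if every line starting in $B$ has $w_i\le\Gamma$. The other paths contribute at most $C_Re^{-\Gamma}\cN$ to Eq.~(\ref{short}). The good paths contribute at most $t\|F\|^2+t^{-1}\av{1_{\rm good}F(X_0)^2}$.

When $F(X_0)>0$, let $\{i,j\}$ be the maximizing pair, with ties decided by the positions. Put $\mathbf b=\br_j(0)-\br_i(0)$ and define a new path $X'$ by
\[
\br_i'(s)=\br_i(s)+(1-s/t)\mathbf b,\qquad\br_j'(s)=\br_j(s)-(1-s/t)\mathbf b .
\]
This exchanges the two starting points and leaves $X_t$ fixed. The same pair is selected for $X'$, so the map is an involution. Since $f_i(X'_0)=f_j(X_0)$,
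\[
F(X_0)\le|f_i(X_t)-f_i(X_0)|+|f_i(X'_t)-f_i(X'_0)| .
\]
The unknown factors $\Psi$ in the weight do not change, by Bose symmetry. The Brownian measure changes by the Cameron-Martin factor $\exp\{[\mathbf b\cdot(\bY_i-\bY_j)-b^2]/t\}$. The interaction integral increases by at most $(w_i+w_j)\sup v$. So if $X$ is good, its weight is at most $C_{R,t,\Gamma}$ times that of $X'$. Therefore
\[
\av{1_{\rm good}F(X_0)^2}\le C_{R,t,\Gamma}\Big\langle\sum_{\br_k(0)\in B}|f_k(X_t)-f_k(X_0)|^2\Big\rangle .
\]
We integrate over $\bx$ and use $\av{|f_k(X_t)-f_k(X_0)|^2}\le2t\,\cE(f_k)$. For $x_k+\chi_k$ this is an equality, by the martingale property. Collecting the terms,
\begin{equation}
\mathcal J_R\le C_R(t+e^{-\Gamma})(\cD+\mathcal I)+C_{R,t,\Gamma}\cD .
\end{equation}
Take $R=R_0$, $t$ small and $\Gamma$ large. Then Eq.~(\ref{void}) gives $\mathcal I\le C\cD$. The second inequality in Eq.~(\ref{ex}) follows by testing Eq.~(\ref{A2}) on $F\Psi$ and using Eq.~(\ref{Nx}).

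\emph{Two consequences.} For $f_i=x_i+\chi_i$, the field $\tilde f$ increases by $L$ across the box. Hence $V\le\int|\nabla_\bx\tilde f|^2$, and so $V\le C\cD=CND/2$. This proves $\rho_\perp\ge c$.

For translation invariant $h$ and $f$, let $\bar f$ be the mean of $f_i$ over the particles in a ball $B$ of radius $R$. Then
\[
n|B|\av{h^*f}=\Big\langle\sum_Bh_i^*(f_i-\bar f)\Big\rangle+\Big\langle\bar f\sum_Bh_i^*\Big\rangle .
\]
By Eq.~(\ref{ex}), $\av{\sum_B|f_i-\bar f|^2}\le C_R\cE(f)$. Also $\av{N_B|\bar f|^2}\le n|B|\|f\|^2$. The Schwarz inequality now gives Eq.~(\ref{mix}).

\section{Equality of the diffusion constant and the helicity modulus}

We show that $\nu(\{0\})=0$. By Eq.~(\ref{msd}) it suffices to prove $\av{m_t\chi}=o(t)$. In this appendix $o(\cdot)$ refers to $L\to\infty$, followed by $t\to\infty$ along the sequence of Eq.~(\ref{sigma}).

Let $\tilde\chi$ and $g$ be the fields of Appendix B built from $\chi$. Translation invariance, $\cE(\chi)\le1/2$ and Eq.~(\ref{ex}) give
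\begin{equation}
\|g(0)\|+\|\nabla_\bx\tilde\chi(0)\|\le C,\qquad\av{\nabla_\bx\tilde\chi(0)}=0 .\label{C1}
\end{equation}

\emph{Coarse graining.} Fix $\kappa\ge1$ and put $R=\kappa\sqrt t$. Let $\varphi(\by)\propto e^{-|\by|/R}$ have unit integral on $\mathbb R^d$. For a translation invariant quantity $h_i$ attached to the world lines, and $0\le s\le1$, define
\[
[h]_s=\frac1n\sum_ih_i\,\varphi(\br_i+s\bY_i).
\]
Here $\br_i=\br_i(0)$, $\bY_i=\bY_i(t)$, and periodic images are included. For any translation covariant field $U$,
\begin{equation}
\av{h\,(\varphi*U)(\br_1+s\bY)}=\av{[h]_s\,U(0)} .\label{camp}
\end{equation}
We have $c\int\varphi\,e^{-2\ell}\le[1]_0\le C\int\varphi\,N_{B(\bx,1)}$. By Jensen's inequality and Eq.~(\ref{mom}), all positive and negative moments of $[1]_0$ are bounded uniformly in $R$. Moreover,
\begin{equation}
\|[h]_s-[h]_0\|_1\le\av{|h||\bY|}/R,\qquad\|[h]_s\|_8\le C\|h\|_{32}.\label{C3}
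\end{equation}
The first bound uses $|\nabla\varphi|=\varphi/R$. The second uses $\varphi(\br+\by)\le e^{|\by|/R}\varphi(\br)$, Eq.~(\ref{gauss}) and $[|h|]_0^8\le[1]_0^{15/2}[|h|^{16}]_0^{1/2}$.

Replacing $\varphi$ by its average over a ball of fixed radius $R_1$ changes $[1]_0$ by $O(R_1/R)$ in $\|\cdot\|_1$. Assumption (ii) therefore gives $\|[1]_0-1\|_1=o(1)$. We shall also use the interpolation inequality
\begin{equation}
\|F\|_4\le\|F\|_1^{1/7}\|F\|_8^{6/7}.\label{holder}
\end{equation}

\emph{Increments of $\tilde\chi$.} For $1\le p<2$ we have
\begin{equation}
\int d\by\,\varphi(\by)\av{|\chi-\tilde\chi(\br_1+\by)|^p}\le C_pR^p .\label{space}
\end{equation}
Indeed, put $Q(\bx)^2=g(\bx)^2+\int d\by\,\varphi(\by)|\tilde\chi(\bx+\by)-\tilde\chi(\bx)|^2$. Then $\|Q(0)\|\le CR$ by Eq.~(\ref{C1}). By Eq.~(\ref{interp}), the integral in Eq.~(\ref{space}) before averaging is at most $CQ(\bx)^p$ for every $\bx\in B(\br_1,1)$. Its average is thus at most $C\av{N_{B(0,1)}Q(0)^p}$. H\"older's inequality and Eq.~(\ref{mom}) give the claim.

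For the time increment $\delta\tilde\chi(\bx)=\tilde\chi(\bx,X_t)-\tilde\chi(\bx,X_0)$ we have
\begin{equation}
\|\delta\tilde\chi(0)\|_{4/3}\le C\sqrt t .\label{time}
\end{equation}
To prove this, take $\kappa=1$ for the moment and write
\[
|\delta\tilde\chi(\bx)|\le|\tilde\chi(\bx,X_0)-\chi(X_0)|+|\delta\chi|+|\chi(X_t)-\tilde\chi(\bx,X_t)| .
\]
We integrate the power $3/2$ against $\varphi(\bx-\br_1)$. The first term is controlled by Eq.~(\ref{space}), and the second by $\|\delta\chi\|^2\le t$. In the third we use $\varphi(\bx-\br_1)\le e^{|\bY|/R}\varphi(\bx-\br_1(t))$, Eq.~(\ref{gauss}), and Eq.~(\ref{space}) with $p=7/4$. By Eq.~(\ref{camp}) the result is $\av{[1]_0|\delta\tilde\chi(0)|^{3/2}}\le Ct^{3/4}$. H\"older's inequality and $\av{[1]_0^{-8}}\le C$ give Eq.~(\ref{time}).

\emph{Estimate of $\av{m_t\chi}$.} Let $U=\varphi*\tilde\chi(\cdot,X_0)$. We move its argument from $\br_1$ to the midpoint $\br_1+\bY/2$ and use Eq.~(\ref{camp}). This gives the identity
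\begin{equation}
\av{m_t\chi}=\av{m_t[\chi-U(\br_1)]}+\av{[Y]_{1/2}\,\tilde\chi(0)}-\int_0^{1/2}ds\,\av{[Y\bY]_s\cdot\nabla_\bx\tilde\chi(0)},\label{three}
\end{equation}
with $\tilde\chi$ evaluated at time zero.

Equations (\ref{drift}), (\ref{gauss}) and (\ref{holder}) give $\|m_t\|_4=o(\sqrt t)$. By Eq.~(\ref{space}) with $p=4/3$, the first term in Eq.~(\ref{three}) is $o(t)$.

The quantity $[Y]_{1/2}$ is odd under time reversal. The second term therefore equals $-\frac12\av{[Y]_{1/2}\,\delta\tilde\chi(0)}$. We use the forward-backward decomposition $Y_i=(W_i-\hat W_i)/2$ \cite{LZ}. Here $W_i$ is the $x$ component of the noise in Eq.~(\ref{sde}), and $\hat W_i$ is the same functional of the reversed path. The $W_i$ are independent of each other and of $X_0$, so
\[
\|[Y]_{1/2}\|_1\le\|[W]_{1/2}\|_1\le\|[W]_0\|+Ct/R\le C\sqrt t\,\big(R^{-d/2}+\kappa^{-1}\big).
\]
By Eqs.~(\ref{C3}), (\ref{holder}) and (\ref{time}), the second term is at most $C\kappa^{-1/7}t+o(t)$ in modulus.

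In the third term, Eq.~(\ref{C1}) lets us replace $[Y\bY]_s$ by $\boldsymbol\Theta=E_X[Y\bY]_s-tD_*\mathbf e_x$. By Eq.~(\ref{C3}), $\|\boldsymbol\Theta\|_8\le Ct$ and
\[
\|\boldsymbol\Theta\|_1\le Ct\big(\kappa^{-1}+\|\sigma_t-D_*I\|_1+\|[1]_0-1\|_1\big)=Ct/\kappa+o(t).
\]
So this term is also at most $C\kappa^{-1/7}t+o(t)$ in modulus. We conclude that $\nu(\{0\})\le C\kappa^{-1/7}$ for every $\kappa$. Hence $D_*=D$.

\section{The zero-frequency limit in three dimensions}

We first prove, without (i) or (ii), that for $S\ge1$, $\eta>0$ and all sufficiently large $L$,
\begin{equation}
w(\br_1)\le CS^2(A+\eta),\qquad w(\bx)=e^{-|\bx|/S}.\label{hardy}
\end{equation}
Here $|\bx|$ is the distance from the origin in the periodic box, and $C$ does not depend on $S$ or $\eta$.

We use the notation of Appendix B. Test Eq.~(\ref{A2}) on $\Psi\max_i\theta(\br_i-\bx)|f_i|$, where $\theta$ equals one on $B(0,1/2)$ and is supported in $B(0,1)$. Use Eq.~(\ref{interp}), integrate against $w(\bx)$, and apply Eq.~(\ref{ex}). This gives
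\[
\sum_i\av{w(\br_i)|f_i|^2}\le C\int w\,\av{|\tilde f|^2}\,d\bx+C\cD .
\]
Let $b(X)$ be the spatial mean of $\tilde f$. In each configuration, the Sobolev inequality gives $(\int|\tilde f-b|^6)^{1/3}\le C\int g^2$. By H\"older's inequality,
\begin{equation}
\sum_i\av{w(\br_i)|f_i|^2}\le CS^2\cD+CS^3\av{|b|^2}.\label{D2}
\end{equation}

To bound $b$, put $F^2=\sum_i|f_i|^2$, so that $\cE(F)\le\cD$. Equation (\ref{interp}) gives
\[
N|b|^2\le CF^2+C\int N_{B(\bx,1)}\big(g^2+|\tilde f-b|^2\big)\,d\bx .
\]
If $\int N_{B(\bx,1)}^2\le V^{3/2}$, then $N_{B(\bx,1)}\le CV^{3/4}$ and $(\int N_{B(\bx,1)}^{3/2})^{2/3}\le CV^{11/12}$. In that case $|b|^2\le CF^2/V+CV^{-1/12}\int g^2$. Otherwise we use $|b|\le F$. By Eq.~(\ref{A1}) those configurations contribute at most $CV^{-3/2}(\cD+V\av{F^2})$. Thus
\[
\av{|b|^2}\le CV^{-1/12}\big(\cD+\av{F^2}\big),
\]
and Eq.~(\ref{D2}) proves Eq.~(\ref{hardy}). Inverting it gives
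\begin{equation}
\av{f^*(A+\eta)^{-1}f}\le CS^2\av{e^{|\br_1|/S}|f|^2}.\label{inv}
\end{equation}

Now take the wave packet $f^{(0)}=\phi(\br_1/R)\gamma$. Here $R\ge1$, and $\phi\ge0$ is smooth, radial, nonzero and supported in the unit ball. As $L\to\infty$ its normalized spectral measure tends to $\int d^3k\,p(\bk)\cA_{\bk/R}$. The probability density $p\propto|\hat\phi|^2$ is bounded, and $p\ge c$ for $k\le1$.

Let $S^2=\tau R^2$ with $\tau\ge1$, and $f=e^{-S^2A}f^{(0)}$. Equation (\ref{gauss}) gives $\|e^{3|\br_1|/S}f\|\le C\|f^{(0)}\|$. By H\"older's inequality and Eq.~(\ref{inv}),
\begin{equation}
\frac{\av{f^*(A+\eta)^{-1}f}}{R^2\|f^{(0)}\|^2}\le C\tau\Big(\frac{\|f\|^2}{\|f^{(0)}\|^2}\Big)^{5/6}.\label{D4}
\end{equation}
We let $L\to\infty$, then $\eta\to0$ by monotone convergence, then $R\to\infty$. By Eq.~(\ref{laplace}) and $D\ge c$, the ratio on the right tends to
\[
\frac{n_0}n\int d^3k\,p(\bk)\,e^{-\tau Dk^2}\le C\tau^{-3/2}.
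\]
Therefore
\begin{equation}
\limsup_{R\to\infty}\int_{k<1}d^3k\;\mathcal R(\bk)\le C\tau^{-1/4},\qquad
\mathcal R(\bk)\equiv\int\frac{e^{-2\tau R^2\lambda}}{R^2\lambda}\,d\cA_{\bk/R}(\lambda).\label{tail}
\end{equation}
This controls the spectral weight far below the pole.

To finish, write
\[
-R^{-2}G_\perp(\bk/R,0)=\int_0^{2\tau}ds\int e^{-sR^2\lambda}\,d\cA_{\bk/R}(\lambda)+\mathcal R(\bk).
\]
The first term is at most $2\tau$. By Eq.~(\ref{laplace}) it tends to $2n_0(1-e^{-\tau Dk^2})/(\rho_\perp k^2)$ as $R\to\infty$. Since $k^{-2}$ is integrable in three dimensions, we may then let $\tau\to\infty$. We find that $-R^{-2}G_\perp(\bk/R,0)\to2n_0/(\rho_\perp k^2)$ in $L^1(k<1)$. Multiplying by $k^2$ and setting $\epsilon=1/R$ gives Eq.~(\ref{static}).

Finally, Eq.~(\ref{inv}) with $S=R$ and $f=\phi(\br_1/R)$ gives $\int d^3k\,p(\bk)\chi_\perp(\bk/R)\le CR^2$. This is the upper bound in Eq.~(\ref{ir}).

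\end{document}
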